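\documentclass[12pt,a4paper,nofootinbib]{revtex4}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Type-III waves: the solutions of generic gravity theories with the curvature invariants of (A)dS}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We classify the vacuum solutions of generic gravity theory whose scalar curvature invariants are those of AdS, dS or flat space, in every dimension $D\ge4$. The classification is local and holds on a dense open set. The solutions are Kundt waves whose Weyl and traceless-Ricci tensors can both be of type III, and they include the AdS-plane waves and the pp-waves. They are described by $D-1$ potentials. Of these, $D-2$ obey decoupled copies of the linear equation of the AdS-plane wave, and the last obeys the same equation with a source quadratic in the others. We reduce every two-tensor of these spacetimes to a normal form. We also show that they are the only spacetimes on which all theories can be truncated at one fixed order about the maximally symmetric curvature. Einstein's gravity, quadratic gravity and the Lanczos-Lovelock theory are worked out as examples.
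\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Higher curvature terms accompany Einstein's action in any effective description of gravity. Their coefficients are rarely known, so it is useful to have solutions whose form does not depend on which terms are present. We consider the source-free theory
\begin{equation}
I=\int d^{D}x\,\sqrt{-g}\,f\left(g^{\alpha\beta},R_{\mu\alpha\nu\beta},\nabla_{\rho}R_{\mu\alpha\nu\beta},\dots\right),\qquad D=n+2\ge4,\label{action}
\end{equation}
where $f$ is a polynomial, or any smooth function, of finitely many full metric contractions of the Riemann tensor and its derivatives.

Ricci-flat plane waves and pp-waves have long been known to solve such theories \cite{Guven,HS}. G\"urses, \c{S}i\c{s}man and Tekin \cite{GST}, following their work with Hervik \cite{PRL}, proved that every two-tensor of an AdS-plane wave is a linear combination of $g_{\mu\nu}$ and the tensors $\square^{k}S_{\mu\nu}$, where $S_{\mu\nu}$ is the traceless-Ricci tensor. The field equations then become one algebraic equation and one linear equation for the wave profile. This was extended to all Kerr-Schild--Kundt metrics in \cite{KSK,curves}, and the Kundt metrics of Weyl and traceless-Ricci type N were classified in \cite{OVB}. A reduction to one differential equation also holds for Kundt metrics of Weyl type III with type-N traceless-Ricci tensor \cite{KMPP}, and for Kerr-Schild waves on some type-II and product backgrounds \cite{KMPP,almost}.

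Much less is known when the traceless-Ricci tensor is of type III. Most components of the field equations still vanish \cite{KMPP}, but a coupled system remains. It was solved in \cite{KMDK} for four-dimensional gyratons with a covariantly constant null vector, in theories quadratic in the curvature. In Einstein's gravity, the type-III Kundt waves are known for $D=4$ \cite{GDP}, and for any $D$ when $\Lambda=0$ \cite{CFHP}. For $D>4$ and $\Lambda\ne0$ we know only of particular families, such as the AdS gyratons \cite{FZ}.

Here we treat all theories (\ref{action}), all $D\ge4$ and all values of the cosmological constant. Fix a constant $K$, equal to $-1/\ell^{2}$ for AdS, and define
\begin{equation}
\mathcal{R}_{\mu\alpha\nu\beta}\equiv R_{\mu\alpha\nu\beta}-K\left(g_{\mu\nu}g_{\alpha\beta}-g_{\mu\beta}g_{\alpha\nu}\right).
\end{equation}
We say that a smooth Lorentzian metric has \emph{(A)dS invariants} if all scalars formed by contracting products of $\mathcal{R},\nabla\mathcal{R},\dots$ vanish. The flat case $K=0$ is included.

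Let $\Sigma$ be the $n$-dimensional Riemannian space of constant curvature $K$, with metric $d\Sigma^{2}=\hat{g}_{ij}dy^{i}dy^{j}$. Hats denote operations on $\Sigma$, and a dot denotes $\partial_{u}$. The solutions of
\begin{equation}
\hat{\nabla}_{i}\hat{\nabla}_{j}Q=-KQ\,\hat{g}_{ij}\label{Qeq}
\end{equation}
form a space $\mathcal{V}$ of dimension $n+1$. Take any smooth curve $Q(u,\cdot)$ in $\mathcal{V}$ and work where $Q>0$. Choose $u$-independent $P_{1},\dots,P_{n}\in\mathcal{V}$ which complete $Q$ to a basis; this is always possible locally in $u$. The functions $\eta_{a}\equiv P_{a}/Q$ are projective coordinates on $\Sigma$. For arbitrary potentials $\Phi=(\Phi^{0},\Phi^{1},\dots,\Phi^{n})$ depending on $(u,y)$, we define the \emph{type-III wave}
\begin{equation}
ds^{2}=2Q\,du\,dv+d\Sigma^{2}+2\,du\left(W-v\,\hat{d}Q\right)+\left(\sigma v^{2}-Q\theta\,v+H\right)du^{2},\label{wave}
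\end{equation}
where $\sigma\equiv|\hat{\nabla}Q|^{2}+KQ^{2}$ and, summing over $a=1,\dots,n$,
\begin{equation}
W\equiv Q\,\Phi^{a}\hat{d}\eta_{a},\qquad\theta\equiv Q^{-2}\hat{\nabla}^{i}\left(Q^{2}W_{i}\right),\qquad H\equiv Q\Phi^{0}+\eta_{a}\left(Q\dot{\Phi}^{a}-\dot{Q}\Phi^{a}\right).\label{WH}
\end{equation}
For $\Phi^{a}=0$ these are Kerr-Schild--Kundt metrics. In that case $K=0$, $Q=1$ gives the pp-waves, and $Q=\ell/z$ on the upper half space gives the AdS-plane waves.

Our main result is that the field equations of (\ref{action}) for the metric (\ref{wave}) are exactly
\begin{equation}
e=0,\qquad p(\mathcal{D})\,\Phi^{a}=0,\qquad p(\mathcal{D})\,\Phi^{0}=-\mathcal{J}/Q,\qquad\mathcal{D}\equiv\hat{\Delta}+nK.\label{main}
\end{equation}
The constant $e$ and the polynomial $p$ are those of the type-N waves, so $e=0$ fixes $K$ and the roots of $p$ are the squared masses of the spin-2 modes. The source $\mathcal{J}$ is quadratic in the $\Phi^{a}$ and does not contain $\Phi^{0}$. Hence only linear equations have to be solved, unless $p$ vanishes identically.

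Two further results show that (\ref{wave}) is the natural limit of the method of \cite{GST}. Every metric with (A)dS invariants has this form near each point of a dense open set, so (\ref{main}) gives all solutions with these invariants. Moreover, no other metric allows every theory to be replaced by its Taylor polynomial of one fixed order in $\mathcal{R},\nabla\mathcal{R},\dots$

Section II prepares the backgrounds and the type-N waves. Section III builds the type-III waves from them and proves (\ref{main}), and Section IV proves completeness. Einstein's gravity and quadratic gravity are treated in Section V. Section VI contains the truncation theorem and the Lanczos-Lovelock theory, and Section VII gives closed-form solutions of the generic theory. Two computations are left to the Appendices.

\section{Type-N Wave Spacetimes and Their Backgrounds}

The type-III waves will be obtained by applying Killing vectors to type-N waves, so we begin with the simpler case.

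\subsection{Backgrounds and their Killing vectors}

Let $\mathbb{E}=\mathbb{R}^{n+1}$ for $K>0$ and $\mathbb{E}=\mathbb{R}^{n,1}$ for $K<0$, and realize $\Sigma$ in $\mathbb{E}$ as $Y\cdot Y=1/K$. For $K=0$ take $\Sigma=\mathbb{E}=\mathbb{R}^{n}$. The functions $Q=q_{0}+q\cdot Y$, with $q_{0}=0$ unless $K=0$, solve (\ref{Qeq}). They exhaust $\mathcal{V}$, since a solution is fixed by its value and gradient at one point. Also $\sigma=q\cdot q$, so (\ref{wave}) with $\Phi=0$ reads
\begin{equation}
d\bar{s}^{2}=2Q\,du\,dv+\omega\cdot\omega,\qquad\omega\equiv dY-v\,q(u)\,du.\label{bg}
\end{equation}
This metric has constant curvature $K$ for every curve $Q$; compare \cite{curves,OVB}. Indeed, let $\dot{c}=q$, $\dot{c}_{0}=q_{0}$, with $c_{0}=0$ if $K\ne0$, and put
\begin{equation}
X^{-}=v,\qquad Z=Y-vc,\qquad X^{+}=c_{0}+c\cdot Y-\tfrac{1}{2}v\,c\cdot c.
\end{equation}
Then $dZ=\omega-c\,dv$ and $dX^{+}=Q\,du+c\cdot\omega-\frac{1}{2}c\cdot c\,dv$, which give $2dX^{+}dX^{-}+dZ\cdot dZ=d\bar{s}^{2}$. For $K\ne0$ the image lies on the quadric $2X^{+}X^{-}+Z\cdot Z=1/K$.

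For each $u$-independent $P=\pi_{0}+\pi\cdot Y\in\mathcal{V}$, the field
\begin{equation}
\zeta=\eta\,\partial_{u}-vQ\,\hat{\nabla}^{i}\eta\,\partial_{i},\qquad\eta=P/Q,\label{Killing}
\end{equation}
is a Killing vector of (\ref{bg}). To see this, note that $Q\hat{\nabla}\eta=\pi-\eta q$ as a vector of $\mathbb{E}$, so that $\omega(\zeta)=-v\pi$. It follows that $\zeta=(\pi_{0}+\pi\cdot Z)\,\partial_{X^{+}}-X^{-}\pi\cdot\partial_{Z}$. This is a null rotation of the ambient space, combined with a translation when $K=0$.

\subsection{The wave operator on type-N waves}

The background has $\sqrt{-\bar{g}}=Q\sqrt{\hat{g}}$ and
\begin{equation}
\bar{g}^{-1}=2Q^{-1}\partial_{v}\left(\partial_{u}+v\hat{\nabla}^{i}Q\,\partial_{i}\right)-Kv^{2}\partial_{v}^{2}+\hat{g}^{ij}\partial_{i}\partial_{j}.\label{inverse}
\end{equation}
For any function $\chi(u,y)$ one has
\begin{equation}
\mathcal{L}_{\chi\partial_{v}}\bar{g}=2\,du\left(Q\,\hat{d}\chi-\chi\,\hat{d}Q\right)+2\left(\sigma\chi v+Q\dot{\chi}\right)du^{2}.\label{Lie}
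\end{equation}
Let $\lambda=du$, so that $\lambda^{\mu}\partial_{\mu}=Q^{-1}\partial_{v}$. Taking $\chi=1/Q$ in (\ref{Lie}) gives $\bar{\nabla}_{\mu}\lambda_{\nu}=\xi_{(\mu}\lambda_{\nu)}$, where $\xi=-2\hat{d}\ln Q$ up to a multiple of $\lambda$. In particular $\bar{\square}u=0$, and hence $\bar{\square}\lambda_{\mu}=(n+1)K\lambda_{\mu}$.

For $V=V(u,y)$, the tensor $V\lambda_{\mu}\lambda_{\nu}$ is therefore transverse and traceless (TT), and
\begin{equation}
\bar{\square}\left(V\lambda_{\mu}\lambda_{\nu}\right)=\lambda_{\mu}\lambda_{\nu}\left(\bar{\square}+2\xi^{\rho}\partial_{\rho}+\tfrac{1}{2}\xi^{2}+2(n+1)K\right)V.
\end{equation}
By (\ref{inverse}), $\bar{\square}V=\hat{\Delta}V+2Q^{-1}\hat{\nabla}Q\cdot\hat{\nabla}V$. Put $V=Q\phi$ and use $\hat{\Delta}Q=-nKQ$. All first derivatives cancel, leaving
\begin{equation}
\left(\bar{\square}-2K\right)h_{0}[\phi]=h_{0}[\mathcal{D}\phi],\qquad h_{0}[\phi]\equiv Q\phi\,du^{2}.\label{boxN}
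\end{equation}
This is the basic identity of \cite{GST,KSK}, normalized so that the operator $\mathcal{D}$ does not depend on $Q$.

\section{Type-III Wave Spacetimes in Generic Gravity Theory}

Let $\zeta_{a}$ be the Killing vector (\ref{Killing}) of $P_{a}$, and define
\begin{equation}
h[\Phi]\equiv h_{0}[\Phi^{0}]+\sum_{a=1}^{n}\mathcal{L}_{\zeta_{a}}h_{0}[\Phi^{a}].\label{hPhi}
\end{equation}
Lie derivatives along Killing vectors commute with $\bar{\nabla}$. Hence $h[\Phi]$ is TT, and (\ref{boxN}) gives
\begin{equation}
\left(\bar{\square}-2K\right)h[\Phi]=h[\mathcal{D}\Phi].\label{boxIII}
\end{equation}
This identity is what decouples the field equations.

To write (\ref{hPhi}) out, use $\mathcal{L}_{\zeta}du=\dot{\eta}\,du+\hat{d}\eta$ and $\dot{\eta}=-\eta\dot{Q}/Q$. They give
\begin{equation}
\mathcal{L}_{\zeta}h_{0}[\phi]=2Q\phi\,du\,\hat{d}\eta+\left[\eta\left(Q\dot{\phi}-\dot{Q}\phi\right)-vQ\,\hat{\nabla}\eta\cdot\hat{\nabla}(Q\phi)\right]du^{2}.
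\end{equation}
The field $Q^{2}\hat{\nabla}\eta=Q\hat{\nabla}P-P\hat{\nabla}Q$ is divergence free, so the coefficient of $v\,du^{2}$ in $h[\Phi]$ is $-Q\theta$. Thus $\bar{g}+h[\Phi]$ is precisely the metric (\ref{wave}).

The potentials entail no loss of generality among metrics of the extended Kerr-Schild form \cite{EK}
\begin{equation}
g=\bar{g}+h,\qquad h=2\,du\,W+\left(Av+H\right)du^{2},\label{general}
\end{equation}
with arbitrary $W=W_{i}(u,y)dy^{i}$, $A(u,y)$ and $H(u,y)$. The shift $v\to v+\chi(u,y)$ preserves this form, with $W\to W+Q^{2}\hat{d}(\chi/Q)$ and $A\to A+2\sigma\chi$. Put $\chi=\psi/Q$ and define $\theta$ from $W$ as in (\ref{WH}). Using $\hat{\Delta}Q^{2}=2|\hat{\nabla}Q|^{2}-2nKQ^{2}$, we find
\begin{equation}
A+Q\theta\;\to\;A+Q\theta+Q\left(\hat{\Delta}+2(n+1)K\right)\psi.\label{gauge}
\end{equation}
On a small enough ball of $\Sigma$, the Dirichlet problem for $\hat{\Delta}$ plus a given real or complex constant is uniquely solvable. The solution operator does not involve $u$, so it preserves smooth dependence on $u$. We can therefore arrange $A=-Q\theta$.

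Next, the forms $\hat{d}\eta_{a}$ are independent at every point. Otherwise a nontrivial combination of $Q$ and the $P_{a}$ would vanish there together with its gradient, and so would vanish identically. Hence (\ref{WH}) is a one-to-one correspondence between $\Phi$ and $(W,H)$, and (\ref{general}) becomes (\ref{wave}). In particular, $h[\Phi]=0$ only if $\Phi=0$.

\subsection{Two-tensors in type-III wave spacetime}

Terms quadratic in $h=h[\Phi]$ vanish for type-N waves, but here they survive. They will be expressed through the eight tensors
\begin{align}
\mathcal{B}_{1}&=h_{\mu\rho}\,h_{\nu}{}^{\rho}, & \mathcal{B}_{2}&=\bar{\nabla}_{\sigma}h_{\mu\rho}\,\bar{\nabla}^{\rho}h_{\nu}{}^{\sigma},\nonumber\\
\mathcal{B}_{3}&=\bar{\nabla}_{\rho}\bar{\nabla}_{\sigma}h_{\mu\nu}\,h^{\rho\sigma}, & \mathcal{B}_{4}&=\bar{\nabla}_{\sigma}h_{\mu\rho}\,\bar{\nabla}_{\nu}h^{\rho\sigma},\nonumber\\
\mathcal{B}_{5}&=\bar{\nabla}_{\sigma}\bar{\nabla}_{\tau}h_{\mu\rho}\,\bar{\nabla}_{\nu}\bar{\nabla}^{\rho}h^{\sigma\tau}, & \mathcal{B}_{6}&=\bar{\nabla}_{\mu}h_{\rho\sigma}\,\bar{\nabla}_{\nu}h^{\rho\sigma},\label{Bs}\\
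\mathcal{B}_{7}&=\bar{\nabla}_{\mu}\bar{\nabla}_{\tau}h_{\rho\sigma}\,\bar{\nabla}_{\nu}\bar{\nabla}^{\sigma}h^{\rho\tau}, & \mathcal{B}_{8}&=\bar{\nabla}_{\mu}\bar{\nabla}_{\alpha}\bar{\nabla}_{\beta}h_{\rho\sigma}\,\bar{\nabla}_{\nu}\bar{\nabla}^{\rho}\bar{\nabla}^{\sigma}h^{\alpha\beta}.\nonumber
\end{align}
We write $\bar{\square}_{1}$, $\bar{\square}_{2}$ and $\bar{\square}_{3}$ for $\bar{\square}$ acting on the first $h$, on the second $h$, and on the whole product.

\begin{quotation}
\noindent\textbf{Theorem 1.} \textit{Let $T_{\mu\nu}$ be a symmetric tensor built polynomially from the metric, its inverse, the Riemann tensor and its derivatives. There are a constant $e$, a polynomial $p$ with $p(0)=0$, and polynomials $p_{1},\dots,p_{8}$, all depending only on $T$, $D$ and $K$, such that for every metric (\ref{wave})}
\begin{gather}
T_{\mu\nu}=e\,g_{\mu\nu}+h[p(\mathcal{D})\Phi]_{\mu\nu}+\mathcal{J}\lambda_{\mu}\lambda_{\nu},\label{normal}\\
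\mathcal{J}\lambda_{\mu}\lambda_{\nu}=\sum_{k=1}^{8}p_{k}\left(\bar{\square}_{1},\bar{\square}_{2},\bar{\square}_{3}\right)\mathcal{B}_{k}.\label{formfactors}
\end{gather}
\textit{The function $\mathcal{J}$ is independent of $v$ and $\Phi^{0}$. It is a quadratic form in the $\Phi^{a}$ and their derivatives along $\Sigma$.}
\end{quotation}

The proof has three steps:
\begin{enumerate}
\item the expansion of $T_{\mu\nu}$ in $h$ ends at second order;
\item the first-order term is $h[p(\mathcal{D})\Phi]$;
\item the second-order term has the form (\ref{formfactors}).
\end{enumerate}

\subsubsection{Termination of the expansion}

We use a coordinate version of the balanced tensors of \cite{PPCM,HPP}. Consider tensors whose components in the coordinates $(u,v,y^{i})$ are polynomials in $v$. Give weight $+1$ to $du$ and $\partial_{v}$, and weight $-1$ to $v$, $dv$ and $\partial_{u}$. Give weight $0$ to $dy^{i}$, $\partial_{i}$ and all functions of $(u,y)$. Let $\mathcal{T}_{k}$ be the set of sums of terms of weight at least $k$.

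Weights add in products and are unchanged by contractions. Taking the coordinate gradient of the components does not lower the weight. By (\ref{bg}) and (\ref{inverse}), $\bar{g}$ and $\bar{g}^{-1}$ have weight $0$. The Christoffel symbols are therefore in $\mathcal{T}_{0}$, and $\bar{\nabla}\mathcal{T}_{k}\subset\mathcal{T}_{k}$.

Each index contributes at most $1$ to the weight, so \emph{a tensor of rank $k$ in $\mathcal{T}_{k+1}$ is zero}. The symmetric two-tensors in $\mathcal{T}_{1}$ are the tensors $h$ of (\ref{general}). The two-tensors in $\mathcal{T}_{2}$ are the $v$-independent multiples of $\lambda_{\mu}\lambda_{\nu}$.

Since $h\in\mathcal{T}_{1}$, the formula $g^{\mu\nu}=\bar{g}^{\mu\nu}-h^{\mu\nu}+h^{\mu\rho}h_{\rho}{}^{\nu}$ is exact. Every curvature tensor of $g$ is thus a polynomial in $\bar{g}$, $\bar{g}^{-1}$ and the $\bar{\nabla}^{j}h$, and its part of degree $k$ in $h$ lies in $\mathcal{T}_{k}$. In particular $\nabla^{j}\mathcal{R}\in\mathcal{T}_{1}$. Hence $g$ has (A)dS invariants, and its Weyl and traceless-Ricci tensors are of type III or more special.

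On the background, $\bar{T}_{\mu\nu}=e\bar{g}_{\mu\nu}$. The tensor $T-eg$ is therefore the sum of a term linear in $h$ and a term quadratic in $h$. The quadratic term lies in $\mathcal{T}_{2}$, so it is $\mathcal{J}(u,y)\lambda_{\mu}\lambda_{\nu}$. Any part of it containing $H$ or a $u$ derivative lies in $\mathcal{T}_{3}$ and vanishes. This proves the last two sentences of the theorem.

\subsubsection{Reduction of the linear term}

The linear term is a sum of contractions of the tensors $\bar{\nabla}^{j}h$. Since $\bar{g}$ has constant curvature, reordering the derivatives produces only contractions of $\bar{\nabla}^{j-2}h$. Up to these, a term vanishes if an index of $h$ is contracted, because $h$ is TT. Otherwise it equals $\bar{\square}^{j/2}h_{\mu\nu}$. By induction on $j$, the linear term is $p(\bar{\square}-2K)h$ for some polynomial $p$. By (\ref{boxIII}) this is $h[p(\mathcal{D})\Phi]$. For $T_{\mu\nu}=R_{\mu\nu}$, the usual linearization gives $p(x)=-x/2$.

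To see that $p(0)=0$ in general, take a nonzero local solution $\psi_{0}(y)$ of $(\hat{\Delta}+2(n+1)K)\psi_{0}=0$, and put $\chi=(u-u_{0})\psi_{0}/Q$. The tensor (\ref{Lie}) is then nonzero at $u=u_{0}$. By (\ref{gauge}) it has the form $h[\Phi]$, so it is TT. Being pure gauge, it is annihilated by the linearizations of both $R_{\mu\nu}-(D-1)Kg_{\mu\nu}$ and $T_{\mu\nu}-eg_{\mu\nu}$. Thus it is annihilated by both $\bar{\square}-2K$ and $p(\bar{\square}-2K)$, which forces $p(0)=0$.

\subsubsection{Reduction of the quadratic term}

Let $h_{1},h_{2}\in\mathcal{T}_{1}$ be TT, and consider a two-tensor contraction of $\bar{\nabla}^{j}h_{1}\,\bar{\nabla}^{k}h_{2}$. It is a multiple of $\lambda_{\mu}\lambda_{\nu}$, hence symmetric. Terms proportional to $\bar{g}_{\mu\nu}$ do not occur, since their coefficients are scalars in $\mathcal{T}_{2}$. We use induction on $j+k$, which allows us to commute derivatives and to drop traces and divergences of $h_{1}$ and $h_{2}$.

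If two derivatives are contracted with each other, the term is $\bar{\square}_{1}$, $\bar{\square}_{2}$ or $\frac{1}{2}(\bar{\square}_{3}-\bar{\square}_{1}-\bar{\square}_{2})$ applied to a term with fewer derivatives. The induction hypothesis covers it, because $\bar{\square}$ preserves both $\mathcal{T}_{1}$ and the TT property.

A derivative carrying a free index can be moved from one factor to the other at the cost of a sign. Indeed, the two terms add up to $\bar{\nabla}_{\mu}U_{\nu}$, where the one-form $U$ lies in $\mathcal{T}_{2}$ and so vanishes.

In the remaining terms, every dummy derivative index is contracted with an index of the other $h$. Such a term is fixed by the numbers $f_{1},f_{2}$ of free indices on $h_{1},h_{2}$ and the number $f_{3}$ of contractions between $h_{1}$ and $h_{2}$. These satisfy
\begin{equation}
f_{1}+f_{2}\le2,\qquad f_{1}+f_{3}\le2,\qquad f_{2}+f_{3}\le2.\label{patterns}
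\end{equation}
There are eleven solutions. Up to the exchange of $h_{1}$ and $h_{2}$ they are $(f_{1}f_{2}f_{3})=(111)$, $(110)$, $(200)$, $(101)$, $(100)$, $(002)$, $(001)$ and $(000)$, which give $\mathcal{B}_{1},\dots,\mathcal{B}_{8}$ in this order. Theorem 1 follows.

The list (\ref{Bs}) cannot be shortened when $D\ge5$. If $p_{1},p_{2},p_{6},p_{7},p_{8}$ are taken symmetric in their first two arguments, all eight polynomials are unique, as shown in App.~\ref{app:indep}. The patterns (\ref{patterns}) are the ones familiar from cubic spin-2 vertices \cite{JT}.

\subsection{Field equations of the generic theory for type-III wave spacetime}

On a metric with (A)dS invariants, all arguments of $f$ take their constant background values. In the field equations we may then replace $f$ by its first-order Taylor polynomial in these arguments, so Theorem 1 applies. The equations become
\begin{equation}
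e\,g_{\mu\nu}+h[p(\mathcal{D})\Phi]_{\mu\nu}+h_{0}[\mathcal{J}/Q]_{\mu\nu}=0.
\end{equation}
The trace gives $e=0$. Since $h[\Phi]$ determines $\Phi$, the rest is equivalent to the two differential equations in (\ref{main}).

Setting $\Phi^{a}=0$ identifies $p$. If the AdS-plane wave equation of the theory is $\sum_{k}a_{k}\square^{k}S_{\mu\nu}=0$, as in \cite{GST}, then
\begin{equation}
p(x)=-\frac{x}{2}\sum_{k}a_{k}\left(x+2K\right)^{k}\;\propto\;x\prod_{k=1}^{N}\left(x-M_{k}^{2}\right).\label{masses}
\end{equation}
The masses computed there for the string-generated cubic theory and for conformal and tricritical gravity can thus be used unchanged.

Suppose that $e=0$ and $p\ne0$. When the roots of $p$ are distinct, the general solution for $\Phi^{a}$ is
\begin{equation}
\Phi^{a}=\Phi_{E}^{a}+\mathrm{Re}\sum_{k=1}^{N}\Phi_{k}^{a},\qquad\mathcal{D}\Phi_{E}^{a}=0,\qquad\left(\mathcal{D}-M_{k}^{2}\right)\Phi_{k}^{a}=0,
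\end{equation}
with arbitrary dependence on $u$. Whether or not the roots are distinct, $\Phi^{0}$ is found locally by inverting the factors of $p(\mathcal{D})$ one at a time, as was done after (\ref{gauge}), and taking the real part. Hence \emph{every curve $Q$ and every solution $\Phi^{a}$ of the linear equation extend locally to an exact solution}. For given $Q$ and $\Phi^{a}$, the extension is unique up to adding a type-N solution. If $p=0$, the only differential equation is $\mathcal{J}=0$.

Theorem 1 applied to the Ricci tensor gives
\begin{equation}
S_{\mu\nu}=-\tfrac{1}{2}h[\mathcal{D}\Phi]_{\mu\nu}+J\lambda_{\mu}\lambda_{\nu},\qquad S_{\mu\rho}S^{\rho}{}_{\nu}=\tfrac{1}{4}\left|W[\mathcal{D}\Phi]\right|^{2}\lambda_{\mu}\lambda_{\nu}.\label{S}
\end{equation}
Here $W[\Phi]$ is the one-form in (\ref{WH}), and $J$ is given in (\ref{J}) below. So $S_{\mu\nu}$ is of genuine type III exactly where some $\mathcal{D}\Phi^{a}$ is nonzero. For $p\ne0$, such solutions exist if and only if $\deg p\ge2$, that is, if the theory has a massive or logarithmic spin-2 mode. They lie outside the Kerr-Schild--Kundt class and outside the almost universal class of \cite{KMPP}.

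\section{Completeness of the Type-III Waves}

\begin{quotation}
\noindent\textbf{Theorem 2.} \textit{A smooth Lorentzian metric has (A)dS invariants if and only if it can be written as (\ref{wave}) near every point of a dense open set.}
\end{quotation}

The Kundt character of these metrics is known for $K=0$ \cite{PPCM,CMPP} and for $D=4$ \cite{McNutt}; see also \cite{CHP,OP}. We give an argument that covers all cases and ends in the form (\ref{wave}). Sufficiency was shown in Section III and extends from the dense set by continuity. For necessity we may work where $\mathcal{R}\ne0$, since on the interior of the complement the metric is locally (\ref{bg}).

We need two algebraic facts. The first is Hervik's result \cite{Hervik}: if all scalar invariants of a finite set of tensors vanish at a point, then in some null frame $(l,N,m_{i})$ these tensors have only components of negative boost weight. The second concerns the generator $L_{z}$ of the null rotation that moves $l$ in the direction $z^{i}m_{i}\ne0$. It raises the boost weight by one and belongs to an $\mathfrak{sl}_{2}$ subalgebra containing the boost. It is therefore injective on tensors of any fixed negative boost weight. We write $T_{(b)}$ for the part of $T$ of boost weight $b$.

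\subsection{The null direction}

The null direction $l$ for which $\mathcal{R}$ has only negative boost weights is unique. If there were two, we could use them as $l$ and $N$, and each nonzero component would have both negative and positive weight. By Hervik's result, all $\nabla^{j}\mathcal{R}$ have only negative boost weights with respect to this one direction.

Uniqueness and the compactness of the sphere of null directions make $l$ continuous. The largest boost weight $b_{0}\in\{-1,-2\}$ of $\mathcal{R}$ is locally constant on a dense open set. There $l$ solves $\mathcal{R}_{(b_{0}+1)}=0$. The derivative of this system with respect to the direction is the injective map $z\mapsto L_{z}\mathcal{R}_{(b_{0})}$, so $l$ is smooth by the implicit function theorem.

On any open subset, let $b<0$ be the largest boost weight occurring in any $\nabla^{j}\mathcal{R}$, and choose $T=\nabla^{j}\mathcal{R}$ and a point with $T_{(b)}\ne0$. Let $U$ be $l$ or one of the $m_{k}$. Then
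\begin{equation}
\left(\nabla_{U}T\right)_{(b+1)}=\pm L_{z}T_{(b)},\qquad z_{i}=g\left(\nabla_{U}l,m_{i}\right).
\end{equation}
The left side consists of components of $\nabla T$ of boost weight at least $b+1$, so it vanishes, and hence $z=0$. This holds at some point of every open subset, and so everywhere by continuity. Thus $\nabla_{U}l$ is proportional to $l$ whenever $U\perp l$, which is the Kundt condition.

\subsection{The metric}

In the standard Kundt coordinates \cite{CHP}, $l=\partial_{r}$ and
\begin{equation}
ds^{2}=2\,du\left(dr+\mathcal{H}\,du+\mathcal{W}_{i}\,dy^{i}\right)+\hat{g}_{ij}(u,y)\,dy^{i}dy^{j}.\label{Kundt}
\end{equation}
The purely transverse frame components of the Riemann tensor are those of $\hat{g}$. They have boost weight zero, so $\hat{g}$ has constant curvature $K$ for each $u$. Passing to normal coordinates for each $u$ preserves the form (\ref{Kundt}) and makes $\hat{g}$ independent of $u$.

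Put $X_{i}=\partial_{r}\mathcal{W}_{i}$. By (\ref{bw0}) in App.~\ref{app:Kundt}, the vanishing of the components of $\mathcal{R}$ of boost weights $1$ and $0$ requires
\begin{equation}
\partial_{r}X_{i}=0,\qquad\tfrac{1}{2}\hat{\nabla}_{i}X_{j}-\tfrac{1}{4}X_{i}X_{j}=K\hat{g}_{ij},\qquad\partial_{r}^{2}\mathcal{H}=K+\tfrac{1}{4}X^{2}.
\end{equation}
The second equation shows that $X$ is closed on $\Sigma$. Writing $X=-2\hat{d}\ln Q$ turns it into (\ref{Qeq}), and turns the third equation into $\partial_{r}^{2}\mathcal{H}=\sigma/Q^{2}$. The substitution $r=Qv$ now brings (\ref{Kundt}) to the form (\ref{general}), which we have already reduced to (\ref{wave}). This proves Theorem 2.

\section{Type-III Waves in Einstein's Gravity and Quadratic Gravity}

With $X=-2\hat{d}\ln Q$, define
\begin{equation}
F\equiv Q^{2}\,\hat{d}\left(W/Q^{2}\right),\qquad\Psi_{ijk}\equiv\tfrac{1}{2}\hat{\nabla}_{i}F_{jk}+\tfrac{1}{4}\left(X_{j}F_{ki}+X_{k}F_{ij}\right).\label{FPsi}
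\end{equation}
We show in App.~\ref{app:Kundt} that the source in (\ref{S}) is
\begin{equation}
J=\tfrac{1}{4}F_{ij}F^{ij}-W^{i}\hat{\nabla}_{i}\theta-\tfrac{1}{2}\theta\,\hat{\nabla}_{i}W^{i}-\sigma Q^{-2}\,W_{i}W^{i}.\label{J}
\end{equation}
We also show there that the part of the Gauss-Bonnet tensor quadratic in $\mathcal{R}$ is $G\lambda_{\mu}\lambda_{\nu}$, with
\begin{equation}
G=2\Psi_{ijk}\Psi^{ijk}-4\Psi^{j}{}_{ji}\Psi_{k}{}^{ki}.\label{G}
\end{equation}
The Einstein metrics with (A)dS invariants are therefore given, in any dimension, by
\begin{equation}
\mathcal{D}\Phi^{a}=0,\qquad\mathcal{D}\Phi^{0}=2J/Q.\label{Einstein}
\end{equation}

Now take $f=\kappa^{-1}(R-2\Lambda_{0})+\alpha R^{2}+\beta R_{\mu\nu}R^{\mu\nu}+\gamma\mathcal{L}_{\mathrm{GB}}$, where $\mathcal{L}_{\mathrm{GB}}$ is the Gauss-Bonnet scalar and $\beta\ne0$. On a metric with (A)dS invariants, its field equations \cite{DT} become
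\begin{equation}
e\,g_{\mu\nu}+\beta\left[\left(\square-2K-M^{2}\right)S_{\mu\nu}+2\mathcal{R}_{\mu\rho\nu\sigma}S^{\rho\sigma}\right]+\gamma G\lambda_{\mu}\lambda_{\nu}=0,\label{quad}
\end{equation}
where $e$ and the mass are those of \cite{GST}, namely
\begin{equation}
-\beta M^{2}=\kappa^{-1}+2K\left[(D-1)(D\alpha+\beta)+(D-3)(D-4)\gamma\right].
\end{equation}

The operator $\square$ in (\ref{quad}) belongs to the full metric, but we need not expand it. Since $S_{\mu\nu}$ is TT with respect to $g$, the linearization formula for the Ricci tensor gives
\begin{equation}
\left(\square-2K\right)S_{\mu\nu}+2\mathcal{R}_{\mu\rho\nu\sigma}S^{\rho\sigma}=-2\,\frac{d}{d\epsilon}\Big|_{0}S_{\mu\nu}\left(g+\epsilon S\right)+2S_{\mu\rho}S^{\rho}{}_{\nu}.
\end{equation}
By (\ref{S}), $g+\epsilon S$ is again a type-III wave, so (\ref{S}) also evaluates the right side. Let $J(\cdot,\cdot)$ be the symmetric bilinear form with $J(\Phi,\Phi)=J$. We obtain $p(x)=-\frac{\beta}{2}x(x-M^{2})$ and
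\begin{equation}
\mathcal{J}=\beta\left[Q\left(\mathcal{D}-M^{2}\right)\frac{J}{Q}+2J(\Phi,\mathcal{D}\Phi)+\tfrac{1}{2}\left|W[\mathcal{D}\Phi]\right|^{2}\right]+\gamma G.\label{Jquad}
\end{equation}

\section{Equivalent Cubic Action of the Generic Theory}

For $f(\text{Riemann})$ theories, the AdS-plane wave equations were obtained in \cite{GST} from an equivalent quadratic action. We now ask how far such a shortcut can go. Say that the curvature expansion \emph{closes at order $k$} on a metric if every scalar monomial of degree greater than $k$ in $\mathcal{R},\nabla\mathcal{R},\dots$ has a vanishing Euler-Lagrange tensor on that metric. Any polynomial Lagrangian can then be replaced by its terms of degree at most $k$.

\begin{quotation}
\noindent\textbf{Theorem 3.} \textit{The curvature expansion closes at some finite order on a Lorentzian metric if and only if the metric has (A)dS invariants. In that case it closes at order three.}
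\end{quotation}

The Euler-Lagrange tensor of a monomial of degree $m$ has at least $m-1$ factors $\nabla^{j}\mathcal{R}$ in each term. On (\ref{wave}) it therefore lies in $\mathcal{T}_{m-1}$, and it vanishes for $m\ge4$. By Theorem 2 and continuity, the same holds for every metric with (A)dS invariants.

For the converse we adapt the argument showing that universal metrics have constant invariants \cite{Bleecker,HPP}. Let $\mathcal{I}$ be a scalar monomial of positive degree. Under $\delta g_{\mu\nu}=2\varphi g_{\mu\nu}$ one has $\delta\mathcal{I}=\mathcal{A}\varphi$, where $\mathcal{A}$ is a linear differential operator. If the expansion closes, the trace of the field equation of $\mathcal{I}^{m}$ gives
\begin{equation}
D\,\mathcal{I}^{m}+m\,\mathcal{A}^{\dagger}\left(\mathcal{I}^{m-1}\right)=0
\end{equation}
for all large $m$. At a point where $\mathcal{I}\ne0$, divide by $\mathcal{I}^{m}$. The result is a polynomial in $m$ with constant term $D$ and infinitely many roots, which is impossible. Hence $\mathcal{I}=0$, and Theorem 3 is proved.

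Order three cannot be lowered. By (\ref{boxN}) and (\ref{S}), the Lagrangian $S_{\nu}^{\mu}S_{\rho}^{\nu}S_{\mu}^{\rho}$ contributes a nonzero multiple of $Q\,\mathcal{D}\left(|W[\mathcal{D}\Phi]|^{2}/Q\right)$ to $\mathcal{J}$.

\subsection*{Lanczos-Lovelock theory}

Let $D\ge5$ and $f=\sum_{k}C_{k}\,\delta_{\nu_{1}\dots\nu_{2k}}^{\mu_{1}\dots\mu_{2k}}R_{\mu_{1}\mu_{2}}^{\nu_{1}\nu_{2}}\cdots R_{\mu_{2k-1}\mu_{2k}}^{\nu_{2k-1}\nu_{2k}}$. The field equations are $\sum_{k}2^{k}C_{k}\,\mathcal{G}^{(k)}(R)=0$, where \cite{Lovelock}
\begin{equation}
\mathcal{G}^{(k)}(R)_{\nu}^{\mu}=-2^{-k-1}\,\delta_{\nu\nu_{1}\dots\nu_{2k}}^{\mu\mu_{1}\dots\mu_{2k}}R_{\mu_{1}\mu_{2}}^{\nu_{1}\nu_{2}}\cdots R_{\mu_{2k-1}\mu_{2k}}^{\nu_{2k-1}\nu_{2k}}.
\end{equation}
Expanding in $\mathcal{R}$ and contracting the Kronecker symbols gives
\begin{equation}
\sum_{2j<D}\frac{(D-2j-1)!}{j!}\,\Upsilon^{(j)}(K)\,\mathcal{G}^{(j)}(\mathcal{R})=0,\qquad\Upsilon(K)\equiv\sum_{2k<D}\frac{C_{k}(2K)^{k}}{(D-2k-1)!}.
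\end{equation}
On (\ref{wave}), the tensors $\mathcal{G}^{(j)}(\mathcal{R})$ equal $-\frac{1}{2}g_{\mu\nu}$, $S_{\mu\nu}$ and $G\lambda_{\mu}\lambda_{\nu}$ for $j=0,1,2$, and they vanish for $j\ge3$. So $K$ must be a root of $\Upsilon$. At a simple root the solutions are given by
\begin{equation}
\mathcal{D}\Phi^{a}=0,\qquad Q\,\mathcal{D}\Phi^{0}=2J+\frac{\Upsilon''}{(D-3)(D-4)\,\Upsilon'}\,G.\label{LL}
\end{equation}
At a double root the only equation is $G=0$. At a root of higher order, every metric (\ref{wave}) is a solution.

\section{Explicit Type-III Solutions of the Generic Theory}

Let $K=-1/\ell^{2}$ be a vacuum with $p\ne0$. Take $d\Sigma^{2}=\ell^{2}z^{-2}(dz^{2}+d\vec{x}\cdot d\vec{x})$ and $Q=\ell/z$, for which $\sigma=0$. We may choose $\eta_{1}=x^{1}$. Both $Qz^{s}$ and $x^{1}Qz^{s}$ are eigenfunctions of $\mathcal{D}$ with eigenvalue
\begin{equation}
\mu_{s}=s(s-D+1)/\ell^{2}.
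\end{equation}
Set $\Phi^{1}=c(u)Qz^{s}$ and $\Phi^{0}=b\,c^{2}Qz^{2s}-x^{1}\dot{\Phi}^{1}$, with $b$ constant and the other potentials zero. After $v\to Qv$, the metric is
\begin{equation}
ds^{2}=\frac{\ell^{2}}{z^{2}}\left[2\,du\,dv+d\vec{x}\cdot d\vec{x}+dz^{2}+2c(u)z^{s}\,du\,dx^{1}+b\,c(u)^{2}z^{2s}\,du^{2}\right].\label{example}
\end{equation}

The source $\mathcal{J}$ contains no $u$ derivatives, so it can be computed with constant $c$. Covariance under the translations and the dilatation of AdS then forces $\mathcal{J}=j\,c^{2}Q^{2}z^{2s}$, where $j$ is a constant fixed by the theory and by $s$. The field equations (\ref{main}) become algebraic:
\begin{equation}
p(\mu_{s})=0,\qquad p(\mu_{2s})\,b+j=0.
\end{equation}
Each real root $M^{2}$ of $p$ that respects the Breitenlohner-Freedman bound thus gives solutions with an arbitrary profile $c(u)$ and
\begin{equation}
s=\tfrac{1}{2}(D-1)\pm\tfrac{1}{2}\sqrt{(D-1)^{2}+4\ell^{2}M^{2}}.
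\end{equation}
If $p(\mu_{2s})=0$, the constant $b$ is replaced by a polynomial in $\ln z$.

For (\ref{example}) one has $\theta=0$. In an orthonormal frame on $\Sigma$, the independent nonzero components in (\ref{FPsi}) are $F_{z1}=csz^{s-1}$, $\Psi_{zz1}=(s-2)F_{z1}/2\ell$, and $\Psi_{ii1}=-F_{z1}/2\ell$ for each of the other $D-4$ directions. Therefore
\begin{equation}
\left(|W|^{2},\;J,\;G\right)=\left(1,\;\frac{s^{2}}{2\ell^{2}},\;\frac{(D-4)\,s\,\mu_{2s}}{2\ell^{2}}\right)c^{2}Q^{2}z^{2s}.
\end{equation}
In Einstein's gravity, (\ref{Einstein}) gives $b=1/2$ for $s=D-1$. For $D=4$ and constant $c$, this recovers Kaigorodov's homogeneous type-III metric \cite{Kaigorodov}. In the Lanczos-Lovelock theory, (\ref{LL}) gives, again for $s=D-1$,
\begin{equation}
b=\frac{1}{2}+\frac{(D-1)\,\Upsilon''}{2(D-3)\,\ell^{2}\,\Upsilon'}.
\end{equation}
On the massive branch $\mu_{s}=M^{2}\ne0$ of quadratic gravity, the traceless-Ricci tensor is of type III, and (\ref{Jquad}) gives
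\begin{equation}
b=\frac{\beta\left[s^{2}\left(\mu_{2s}+M^{2}\right)+\ell^{2}M^{4}\right]+\gamma(D-4)\,s\,\mu_{2s}}{\beta\,\ell^{2}\,\mu_{2s}\left(\mu_{2s}-M^{2}\right)}.
\end{equation}

\section{Conclusion}

We have extended the two-tensor theorem for AdS-plane waves to all metrics with the scalar invariants of a maximally symmetric space. These metrics depend on a curve $Q(u)$ and on $D-1$ potentials, in place of a single wave profile. The additional modes are Lie derivatives of type-N waves along Killing vectors of the background, which is why they obey the same scalar equation in every theory. The only nonlinearity is a quadratic source in the last equation, fixed by the action to cubic order. Every theory with a massive or logarithmic spin-2 mode thereby has exact vacuum solutions with a type-III traceless-Ricci tensor. By Theorem 3, no larger class of metrics admits such a truncation about a maximally symmetric curvature.

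The results are local, and we have not included Lagrangians containing the Levi-Civita tensor. At degenerate vacua with $p=0$, the field equations reduce to the single nonlinear equation $\mathcal{J}=0$, which we have not integrated.

\appendix

\section{Curvature of the Kundt Metrics\label{app:Kundt}}

Consider (\ref{Kundt}) with $\hat{g}$ independent of $u$, in the frame
\[
l=\partial_{r},\qquad N=\partial_{u}-\mathcal{H}\partial_{r},\qquad m_{i}=\partial_{i}-\mathcal{W}_{i}\partial_{r}.
\]
Let a prime denote $\partial_{r}$, and put $X_{i}=\mathcal{W}_{i}'$, $F_{ij}=m_{i}(\mathcal{W}_{j})-m_{j}(\mathcal{W}_{i})$ and $E_{i}=m_{i}(\mathcal{H})-N(\mathcal{W}_{i})$. The commutators are
\[
[l,m_{i}]=-X_{i}l,\qquad[l,N]=-\mathcal{H}'l,\qquad[m_{i},m_{j}]=-F_{ij}l,\qquad[N,m_{i}]=E_{i}l.
\]
With $\nabla_{i}\equiv\nabla_{m_{i}}$, the Koszul formula gives
\begin{align}
\nabla_{l}l&=0, & \nabla_{i}l&=\tfrac{1}{2}X_{i}l, & \nabla_{N}l&=\mathcal{H}'l+\tfrac{1}{2}X^{i}m_{i},\nonumber\\
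\nabla_{l}N&=\tfrac{1}{2}X^{i}m_{i}, & \nabla_{i}N&=\tfrac{1}{2}F_{ij}m^{j}-\tfrac{1}{2}X_{i}N, & \nabla_{N}N&=-E^{i}m_{i}-\mathcal{H}'N,\label{conn}\\
\nabla_{l}m_{i}&=-\tfrac{1}{2}X_{i}l, & \nabla_{i}m_{j}&=\hat{\Gamma}_{ij}^{k}m_{k}-\tfrac{1}{2}F_{ij}l.\nonumber
\end{align}
From these we obtain
\begin{gather}
R(l,m_{i})l=\tfrac{1}{2}X_{i}'\,l,\qquad R(l,N)l=\left(\mathcal{H}''-\tfrac{1}{4}X^{2}\right)l,\nonumber\\
g\left(R(m_{i},N)l,m_{j}\right)=\tfrac{1}{2}\hat{\nabla}_{i}X_{j}-\tfrac{1}{4}X_{i}X_{j},\label{bw0}
\end{gather}
where the last two formulas assume $X'=0$. The constant curvature values of the three expressions are $0$, $Kl$ and $K\hat{g}_{ij}$.

For the wave (\ref{wave}), the substitution $r=Qv$ gives
\[
\mathcal{W}=rX+W,\qquad2\mathcal{H}=\sigma r^{2}/Q^{2}-r\left(\theta+2\dot{Q}/Q\right)+H,
\]
and $F_{ij}$ agrees with (\ref{FPsi}). The Ricci identity and (\ref{conn}) yield
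\begin{align}
R_{\mu\nu}N^{\mu}N^{\nu}&=\mathrm{div}\left(\nabla_{N}N\right)-N\left(\mathrm{div}N\right)-\nabla_{\mu}N^{\nu}\nabla_{\nu}N^{\mu}\nonumber\\
&=-\hat{\nabla}_{i}E^{i}+\mathcal{W}^{i}E_{i}'+\tfrac{1}{4}F_{ij}F^{ij}.
\end{align}
This equals $S_{uu}$, because $N$ is null and $S_{\mu\nu}l^{\nu}=0$. Its part quadratic in $W$ is $J$, which can be evaluated at $r=0$. There the part of $E_{i}$ quadratic in $W$ is $\frac{1}{2}\theta W_{i}$, and the part of $E_{i}'$ linear in $W$ is $-\frac{1}{2}\hat{\nabla}_{i}\theta-\sigma W_{i}/Q^{2}$. This proves (\ref{J}).

Next, (\ref{conn}) gives
\[
\mathcal{R}_{Nijk}=-\tfrac{1}{2}\left(\hat{\nabla}_{j}F_{ki}+\hat{\nabla}_{k}F_{ij}\right)-\tfrac{1}{4}\left(X_{j}F_{ki}+X_{k}F_{ij}\right)-\tfrac{1}{2}X_{i}F_{jk},
\]
which equals $\Psi_{ijk}$ because $\hat{d}F=-X\wedge F$. Put $\psi_{i}=\mathcal{R}_{NlNi}$ and $S_{i}=S_{Ni}$, so that $S_{i}=-\psi_{i}-\Psi^{j}{}_{ji}$. The part of the Gauss-Bonnet tensor quadratic in $\mathcal{R}$ is
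\[
2\left(\mathcal{R}_{\mu\rho\sigma\tau}\mathcal{R}_{\nu}{}^{\rho\sigma\tau}-2\mathcal{R}_{\mu\rho\nu\sigma}S^{\rho\sigma}-2S_{\mu\rho}S^{\rho}{}_{\nu}\right).
\]
Its $NN$ component is $2\left(\Psi_{ijk}\Psi^{ijk}-2\psi_{i}\psi^{i}-4\psi_{i}S^{i}-2S_{i}S^{i}\right)$, which is (\ref{G}).

\section{Independence of the Quadratic Terms\label{app:indep}}

Let $n\ge3$, and suppose that the right side of (\ref{formfactors}) vanishes for all $Q$ and $\Phi$. Polarization gives a relation among the eleven patterns (\ref{patterns}), with coefficients that are polynomials in $\bar{\square}_{1},\bar{\square}_{2},\bar{\square}_{3}$. We show that these coefficients vanish by computing leading symbols.

Work at $v=y=0$, in normal coordinates on $\Sigma$. Take $Q$ independent of $u$, with $Q=1$ and an arbitrary gradient $\tau$ at this point. For $I=1,2$, let $h_{I}$ have $H=0$ and $W=e^{k_{I}\cdot y}\,w_{I}\cdot dy$, with constant vectors $k_{I}$ and $w_{I}$. At the point, $\bar{\nabla}^{j}h_{I}$ is a polynomial in $k_{I}$ of degree at most $j$. Its part of degree $j$ is the $j$th coordinate derivative of the flat-space field
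\[
\left(2\,du\,w_{I}\cdot dy-v\,k_{I}\cdot w_{I}\,du^{2}\right)e^{k_{I}\cdot y}=w_{I}\cdot\partial_{\vartheta_{I}}\Big|_{0}\left[\varepsilon_{I}\otimes\varepsilon_{I}\,e^{k_{I}\cdot(y-v\vartheta_{I})}\right],
\]
where $\varepsilon_{I}=du+\vartheta_{I}\cdot dy-\frac{1}{2}\vartheta_{I}^{2}\,dv$. The bracket is the image of $e^{k_{I}\cdot y}du^{2}$ under a null rotation with parameter $\vartheta_{I}$.

Only the $uu$ component of the relation is nontrivial. Each factor in (\ref{Bs}) carries at most one free derivative index. Moving that derivative to the far left changes the factor by terms with two derivatives fewer, which do not affect its leading part. The Killing vector $\partial_{u}$ leaves $h_{I}$ invariant, so $\bar{\nabla}_{u}$ then acts algebraically through $\bar{\nabla}\partial_{u}$. At our point this is the generator of the same null rotation with parameter $\tau$. A free derivative therefore acts on the leading part as $\pm\tau\cdot\partial_{\vartheta_{I}}$.

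Put $\vartheta=\vartheta_{1}-\vartheta_{2}$ and $\mathbf{k}_{I}=k_{I}\cdot(dy-\vartheta_{I}dv)$. The contractions that occur are
\[
\varepsilon_{1}\cdot\varepsilon_{2}=-\tfrac{1}{2}\vartheta^{2},\qquad\varepsilon_{1}\cdot\mathbf{k}_{2}=\vartheta\cdot k_{2},\qquad\varepsilon_{2}\cdot\mathbf{k}_{1}=-\vartheta\cdot k_{1},\qquad\mathbf{k}_{I}\cdot\mathbf{k}_{J}=k_{I}\cdot k_{J},
\]
and $\varepsilon_{I}(\partial_{u})=1$. Hence $\bar{\square}_{1},\bar{\square}_{2},\bar{\square}_{3}$ have the symbols $k_{1}^{2}$, $k_{2}^{2}$, $(k_{1}+k_{2})^{2}$. Up to a nonzero constant, the pattern $(f_{1}f_{2}f_{3})$ has the symbol
\[
\left(w_{1}\cdot\partial_{\vartheta}\right)\left(w_{2}\cdot\partial_{\vartheta}\right)\left(\tau\cdot\partial_{\vartheta}\right)^{t}\left[\left(\vartheta^{2}\right)^{f_{3}}\left(\vartheta\cdot k_{2}\right)^{2-f_{1}-f_{3}}\left(\vartheta\cdot k_{1}\right)^{2-f_{2}-f_{3}}\right],
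\]
where $t=2-f_{1}-f_{2}$. The eleven monomials in square brackets are distinct, and each has degree $t+2$ in $\vartheta$.

If some coefficient were nonzero, take the terms of highest degree in $(k_{1},k_{2})$, separate them by their degree $t$ in $\tau$, and set $w_{1}=w_{2}=\tau$. This would give a nontrivial polynomial relation among the six scalar products of three arbitrary vectors $\tau,k_{1},k_{2}\in\mathbb{R}^{n}$. No such relation exists for $n\ge3$.

\end{document}
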